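\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\re}{\operatorname{Re}}

\title[Power growth of uniformly Kreiss bounded operators]{Power Growth of Uniformly Kreiss Bounded Operators on Banach Lattices and Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a trichotomy for the largest possible norm of the $n$th power of an operator with a given, sufficiently large, uniform Kreiss constant on a complex Banach lattice $X$. This quantity is $O(n^{1-\varepsilon})$ if both $X$ and $X^*$ have finite cotype, has order $n/\log n$ if exactly one of them does, and has order $n$ if neither does. This settles, for each Banach lattice, the question of Montes-Rodr\'iguez, S\'anchez-\'Alvarez and Zem\'anek (2005) whether the linear bound can be improved.

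In particular, every uniformly Kreiss bounded operator on an $L^1$-space or a space of continuous functions satisfies $\|T^n\|=O(n/\log n)$, and this rate is attained on $\ell^1$ and on $c_0$. The same sharp estimate holds on all $C^*$-algebras and all preduals of von Neumann algebras. On complex uniformly convex spaces we obtain $\|T^n\|=o(n)$. For general Banach spaces, type and cotype do not suffice: for every $q>2$ we construct a uniformly Kreiss bounded operator with linear power growth on a space of type $q/(q-1)$ and cotype $q$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of stability theory is to convert bounds on the resolvent or on the means of an operator into bounds on its powers. For a bounded linear operator $T$ on a complex Banach space, put
\[
 \kappa(T)=\sup_{m\ge1}\ \sup_{|\zeta|=1}\ \biggl\|\frac1m\sum_{k=0}^{m-1}\zeta^kT^k\biggr\|.
\]
The operator is \emph{uniformly Kreiss bounded} if $\kappa(T)<\infty$; see \cite[Corollary~3.2]{MSZ05} for the equivalence with the original definition. Subtracting two consecutive sums gives
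\begin{equation}\label{eq:trivial}
 \|T^n\|\le(2n+1)\kappa(T).
\end{equation}
Montes-Rodr\'iguez, S\'anchez-\'Alvarez and Zem\'anek \cite[Question~3]{MSZ05} asked whether this order can be improved, and Aleman and Suciu \cite{AS16} asked whether $\|T^n\|=o(n)$. The latter property is the usual hypothesis in the mean and uniform ergodic theorems.

On Hilbert spaces, Berm\'udez, Bonilla, M\"uller and Peris \cite{BBMP20} gave a positive answer. Cohen, Cuny, Eisner and Lin \cite{CCEL20} obtained $O(n/\sqrt{\log n})$ under the ordinary Kreiss resolvent condition, and Cuny \cite{C20} proved logarithmic improvements on UMD spaces. The best estimate in this direction is due to Arnold \cite{A26}: a Kreiss bounded operator on a UMD space satisfies $\|T^n\|=O(n^{1-\varepsilon})$ for some $\varepsilon>0$. By examples of Bonilla and M\"uller \cite{BM21}, $\varepsilon$ must depend on the operator. Majdak and Suciu \cite{MS26} have since shown that the ordinary and uniform Kreiss conditions coincide on Hilbert spaces.

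In the opposite direction, Jian Li and Jie Li \cite{LL26} recently found, in their study of mean-L-stability, a uniformly Kreiss bounded weighted shift with $\|T^n\|\asymp n$ on the Banach lattice $(\bigoplus_j\ell^1_{2^j})_{c_0}$. The answer therefore depends on the space, and the problem takes the following form.

\begin{question}\label{q:main}
On which Banach spaces does uniform Kreiss boundedness force sublinear power growth, and at what rate?
\end{question}

The results above leave out $L^1$-spaces, spaces of continuous functions and operator algebras. We know of no earlier improvement of \eqref{eq:trivial} for general uniformly Kreiss bounded operators on these spaces. Here the Riesz projection, on which the UMD arguments depend, is unbounded. Moreover, the ordinary Kreiss condition is now too weak: Shields' Kreiss bounded operator with linear growth \cite{S78} acts on a space isomorphic to the subspace $H^1$ of $L^1$.

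To state our results, we put
\[
 \gamma_X(K,n)=\sup\{\|T^n\|: T\text{ is an operator on }X,\ \kappa(T)\le K\}
\]
for $K\ge1$ and $n\ge2$. All asymptotic statements refer to $n\to\infty$, with constants depending on $X$ and $K$. Our main theorem answers Question~\ref{q:main} for Banach lattices, $C^*$-algebras and preduals of von Neumann algebras. The operators are not assumed to be positive.

\begin{theorem}\label{thm:trichotomy}
Let $X$ be a complex Banach lattice and let $K\ge50$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If both $X$ and $X^*$ have finite cotype, then $\gamma_X(K,n)=O(n^{1-\varepsilon})$ for some $\varepsilon=\varepsilon(X,K)>0$.
\item If exactly one of $X$ and $X^*$ has finite cotype, then
\[
 \gamma_X(K,n)\asymp\frac n{\log n}.
\]
\item If neither $X$ nor $X^*$ has finite cotype, then $\gamma_X(K,n)\asymp n$.
\end{enumerate}
The conclusion of \textup{(ii)} also holds when $X$ is an infinite-dimensional $C^*$-algebra or the predual of an infinite-dimensional von Neumann algebra.
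\end{theorem}

Case (iii) occurs exactly when $X$ contains uniformly complemented copies of both $\ell^1_N$ and $\ell^\infty_N$. Thus both ingredients of the space used in \cite{LL26} are necessary for linear growth on a lattice. The upper bounds follow from our second result, which also applies to subspaces.

\begin{theorem}\label{thm:upper}
Let $K\ge1$, and suppose that $X$ or $X^*$ is isomorphic to a subspace of a complex Banach space $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is a Banach lattice of finite cotype or the predual of a von Neumann algebra, then $\gamma_X(K,n)=O(n/\log n)$.
\item If $Y$ is uniformly PL-convex, then $\gamma_X(K,n)=o(n)$.
\item If $Y$ is uniformly convex, then $\gamma_X(K,n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Uniform PL-convexity is recalled in Section~\ref{sec:prelim}; it is equivalent to complex uniform convexity \cite{D86}. The main assertion is (i). Part (iii), which for UMD spaces is contained in \cite{A26}, is a by-product of its proof. The lower bounds come from the first two of the following examples.

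\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item On each of $\ell^1$ and $c_0$ there is an operator $T$ with $\kappa(T)\le5$ and
\[
 \|T^n\|\ge\frac{n}{4(1+\log n)}\qquad(n\ge2).
\]
\item On $c_0\oplus_1\ell^1$ there are an operator $T$ and a unit vector $x$ with $\kappa(T)\le2$ and $\|T^nx\|\ge n$ for all $n$.
\item For every $q>2$ there is a uniformly Kreiss bounded operator $T$ with $\|T^n\|\asymp n$ on a Banach space of type $q/(q-1)$ and cotype $q$.
\end{enumerate}
\end{theorem}

By (iii), Theorem~\ref{thm:trichotomy} does not extend to all Banach spaces. Part (iii) also contrasts with the estimate $\|T^n\|=O(n^{1/p})$ proved in \cite{LL26} for mean-L-stable operators on spaces of type $p$.

\begin{remark}
On a general lattice, the operator giving the lower bound for $\gamma_X(K,n)$ may depend on $n$. By Theorem~\ref{thm:examples}, a single operator attains the order $n/\log n$ if $X$ contains a complemented copy of $\ell^1$ or $c_0$, as $L^1[0,1]$ and $C[0,1]$ do. Positive operators on $L^1$ cannot attain it: if they are uniformly Kreiss bounded, they are absolutely Ces\`aro bounded, and so satisfy $\|T^n\|=O(n^{1-\varepsilon})$ by \cite[Proposition~3.1]{CCEL20}.
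\end{remark}

The proof of Theorem~\ref{thm:upper} starts from the harmonic function $u$ on the unit disc whose Fourier coefficients are the vectors $T^kx$, indexed so that $u(0)=T^nx$. The resolvent estimate bounds $u$ by its hyperbolic gradient, so $u$ has to oscillate at each of about $\log n$ scales. On a range of scales where $\|u\|$ hardly grows, an $L^1$-valued harmonic function is almost positive, up to a fixed phase. A positive function that oscillates at every scale gains entropy at a linear rate, and this makes its conjugate function large. But the uniform Kreiss condition says exactly that the holomorphic part of $u$ is $O(n)$.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:orbit} passes from orbits to harmonic functions, and Section~\ref{sec:conjugate} contains the estimates for conjugate functions. Theorems~\ref{thm:upper}, \ref{thm:examples} and~\ref{thm:trichotomy} are proved in Sections~\ref{sec:upper}, \ref{sec:examples} and~\ref{sec:trichotomy}, respectively.

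\section{Preliminaries}\label{sec:prelim}

All Banach spaces are complex. We write $\D$ for the open unit disc and $\mu$ for normalized Lebesgue measure on the unit circle $\T$.

\subsection{Banach spaces, lattices and preduals}
By the Maurey--Pisier theorem \cite{MP76}, a space without finite cotype contains $2$-isomorphic copies of $\ell^\infty_N$ for all $N$. A Banach lattice of finite cotype is $q$-concave for some $1<q<\infty$, and it has an equivalent lattice norm with $q$-concavity constant one \cite[Sections~1.d and~1.f]{LT79}. Since $(x^q+y^q)^{1/q}\le x+y$, such a norm satisfies
\begin{equation}\label{eq:monotone}
 \|x\|^q+\|y\|^q\le\|x+y\|^q\qquad(x,y\ge0).
\end{equation}

Following Davis, Garling and Tomczak-Jaegermann \cite{DGT84}, a space is \emph{uniformly PL-convex} if for every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that
\begin{equation}\label{eq:PL}
 \int_\T\|x+\zeta y\|\,d\mu(\zeta)\ge\|x\|+\delta(\varepsilon)
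 \qquad(\|x\|\le1,\ \|y\|\ge\varepsilon).
\end{equation}
The usual formulation has $\|x\|=1$. It gives \eqref{eq:PL} by homogeneity, because the integral is always at least $\max\{\|x\|,\|y\|\}$.

If $\cN$ is a von Neumann algebra with a faithful normal tracial state $\tau$, we call $L^1(\cN,\tau)$ a \emph{tracial $L^1$-space}. We use Haagerup's reduction theorem in the following form \cite[Theorem~3.1 and Remark~3.2]{HJX10}: every separable subspace of the predual of a von Neumann algebra embeds isometrically into a Banach space which is the closure of an increasing sequence of subspaces isometric to tracial $L^1$-spaces.

\subsection{Vector-valued harmonic functions}
Let $d(z,w)=\artanh|(z-w)/(1-\bar wz)|$ be the hyperbolic metric on $\D$. For a function $f$ with values in a Banach space, put
\[
 M_r(f)=\int_\T\|f(r\zeta)\|\,d\mu(\zeta).
\]
If $f$ is harmonic, then $M_r(f)\ge\|f(0)\|$, and $\partial f=\partial f/\partial z$ is holomorphic. We write
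\[
 Df(z)=(1-|z|^2)\,\partial f(z),\qquad G_f(z)=\int_0^z\partial f(w)\,dw .
\]
Thus $G_f$ is the holomorphic part of $f$, normalized by $G_f(0)=0$. For every automorphism $\psi$ of $\D$ we have $\|D(f\circ\psi)(z)\|=\|Df(\psi(z))\|$.

Suppose that $f$ is the Poisson integral of a bounded Bochner integrable function on $\T$, also denoted by $f$. Then
\begin{equation}\label{eq:kernel}
 Df(z)=\int_\T\frac{(1-|z|^2)\bar w}{(1-z\bar w)^2}\,f(w)\,d\mu(w),
\end{equation}
and the modulus of this kernel is the Poisson kernel. Hence $\|Df(z)\|\le\sup_\T\|f\|$. Using Fubini's theorem and then integrating along radii, we also get
\begin{equation}\label{eq:means}
 M_r(Df)\le M_1(f),\qquad M_r(G_f)\le M_1(f)\artanh r .
\end{equation}
Finally, for $\zeta\in\T$,
\begin{equation}\label{eq:harris}
 f(0)+\tfrac12\bigl(\zeta\,\partial f(0)+\bar\zeta\,\bar\partial f(0)\bigr)
 =\int_\T\bigl(1+\re(\zeta\bar w)\bigr)f(w)\,d\mu(w),
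\end{equation}
where the kernel is a probability density in each of the variables $\zeta$ and $w$.

\section{Harmonic functions generated by an orbit}\label{sec:orbit}

Throughout this section $T$ is an operator on $X$ with $\kappa(T)\le K$, $x$ is a unit vector and $n\ge2$. Since $2T=(I+T)-(I-T)$, we have $\|T\|\le2K$. Summation by parts gives the Kreiss estimate
\begin{equation}\label{eq:kreiss}
 \|(I-zT)^{-1}\|\le(1-|z|)\sum_{m\ge1}Km|z|^{m-1}=\frac K{1-|z|}\qquad(z\in\D).
\end{equation}
As in \cite{A26}, we read the orbit backwards from time $n$. We also keep its future, and define
\[
 F(z)=\sum_{k=0}^nz^kT^{n-k}x,\qquad u(z)=F(z)+\sum_{k\ge1}\bar z^kT^{n+k}x .
\]
Then $u$ is harmonic on $\D$, $u(0)=T^nx$ and $\partial u=F'$. On $\T$ we have $F(z)=z^n\sum_{j=0}^n\bar z^jT^jx$, so by the maximum principle
\begin{equation}\label{eq:F}
 \|F(z)\|\le K(n+1)\le2Kn\qquad(|z|\le1).
\end{equation}
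We shall work in the hyperbolic disc about $0$ of radius
\[
 L=\artanh(1-n^{-1/2})=\tfrac12\log(2\sqrt n-1)\ge\tfrac14\log n .
\]

\begin{lemma}\label{lem:gradient}
If $d(0,z)\le L$, then
\[
 \|u(z)\|\le5K^2n\qquad\text{and}\qquad\|u(z)\|\le5K^2\|Du(z)\|+3K .
\]
\end{lemma}

\begin{proof}
Put $r=|z|$, so that $(1-r)^{-1}\le\sqrt n$ and $r^n\le e^{-\sqrt n}$. Telescoping gives
\begin{equation}\label{eq:telescope}
 (T-z)F(z)=T^{n+1}x-z^{n+1}x .
\end{equation}
Since $u(z)=F(z)+\bar z(I-\bar zT)^{-1}T^{n+1}x$, it follows that
\begin{equation}\label{eq:u}
 (I-\bar zT)u(z)=(1-r^2)F(z)+r^2z^nx .
\end{equation}
By \eqref{eq:kreiss} and \eqref{eq:F}, $\|u(z)\|\le4K^2n+K\sqrt ne^{-\sqrt n}\le5K^2n$.

Differentiating \eqref{eq:telescope}, we find $F(z)=(T-z)F'(z)+(n+1)z^nx$. Substitution in \eqref{eq:u} yields
\[
 u(z)=(I-\bar zT)^{-1}(T-z)\,Du(z)+\bigl((n+1)(1-r^2)+r^2\bigr)z^n(I-\bar zT)^{-1}x .
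\]
The operator in the first term equals $-zI+(1-r^2)T(I-\bar zT)^{-1}$, and so has norm at most $1+4K^2\le5K^2$. The second term has norm at most
\[
 K(2n+2+\sqrt n)e^{-\sqrt n}\le5Kne^{-\sqrt n}\le20e^{-2}K\le3K.\qedhere
\]
\end{proof}

We next isolate the ranges of scales on which $\|u\|$ is almost constant. Let $c,\eta\in(0,1]$ and $\ell\ge1$. We say that a function $V$, harmonic near $\overline\D$, is \emph{$(c,\eta,\ell)$-flat} if
\[
 \|V(0)\|=1,\qquad\sup_{\overline\D}\|V\|\le1+\eta,\qquad M_r(DV)\ge c\quad(0\le r\le\tanh\ell).
\]
For such a function we put $h(V)=\max\{\|G_V(z)\|:|z|\le\tanh\ell\}$.

\begin{proposition}\label{prop:flat}
Suppose that $a=\|T^nx\|\ge6K$. Let $0<\eta\le1$, $c=1/(40K^2)$ and $a_j=(1+\eta)^ja$. There are $J\ge0$ and $\ell_0,\dots,\ell_J\ge0$ with
\[
 \ell_0+\dots+\ell_J\ge\tfrac14\log n,\qquad a_J\le5K^2n,
\]
such that, whenever $\ell_j\ge1$, there is an $X$-valued $(c,\eta,\ell_j)$-flat function $V_j$ with $h(V_j)\le4Kn/a_j$.
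\end{proposition}

\begin{proof}
The function $\Lambda(t)=\max\{\|u(z)\|:d(0,z)\le t\}$ is continuous and nondecreasing on $[0,L]$, with $\Lambda(0)=a$ and $\Lambda(L)\le5K^2n$. Let $J$ be the largest integer with $a_J\le\Lambda(L)$. For $0\le j\le J$, let $t_j$ be the least $t$ with $\Lambda(t)=a_j$. Put $t_{J+1}=L$ and $\ell_j=t_{j+1}-t_j$. Then $\sum_j\ell_j=L$ and $\Lambda(t_{j+1})\le(1+\eta)a_j$.

Suppose that $\ell_j\ge1$, and put $\rho=\tanh\ell_j>1/2$. Choose an automorphism $\psi$ of $\D$ with $d(0,\psi(0))\le t_j$ and $\|u(\psi(0))\|=a_j$, and define
\[
 V_j(z)=a_j^{-1}u(\psi(\rho z)).
\]
For $|z|\le1$ we have $d(0,\psi(\rho z))\le t_{j+1}$. Hence $\|V_j(0)\|=1$ and $\|V_j(z)\|\le1+\eta$. If $|z|\le\rho$, then $1-\rho^2|z|^2\le2(1-|z|^2)$. Lemma~\ref{lem:gradient} and $a_j\ge6K$ therefore give
\[
 \|DV_j(z)\|=\frac{\rho(1-|z|^2)}{1-\rho^2|z|^2}\,\frac{\|Du(\psi(\rho z))\|}{a_j}
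 \ge\frac1{20K^2}\Bigl(\|V_j(z)\|-\frac12\Bigr).
\]
As $M_r(V_j)\ge1$, we obtain $M_r(DV_j)\ge c$ for $r\le\rho$. Finally, $G_{V_j}(z)=a_j^{-1}\bigl(F(\psi(\rho z))-F(\psi(0))\bigr)$, and the bound for $h(V_j)$ follows from \eqref{eq:F}.
\end{proof}

\section{Conjugate functions in preduals and Banach lattices}\label{sec:conjugate}

We say that a Banach space has \emph{property} (Z) if for every $c\in(0,1]$ there are $\eta\in(0,1]$ and $C\ge1$ such that every $(c,\eta,\ell)$-flat function $V$ with values in the space satisfies
\[
 \ell\le C\bigl(1+h(V)\bigr).
\]
This property passes to subspaces. In this section we establish it for preduals of von Neumann algebras and for lattices satisfying \eqref{eq:monotone}.

The scalar model is M.~Riesz's converse to Zygmund's theorem: a positive function with integrable conjugate belongs to $L\log L$ \cite[Chapter~VII]{Z02}. The next lemma combines a tracial version of this fact, proved by a determinant computation in the style of Gohberg and Kre\u\i n \cite{GK70}, with the infinitesimal form of Pinsker's inequality. The means $M_r$ in it are taken in the norm of $L^1(\cN,\tau)$.

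\begin{lemma}\label{lem:entropy}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $P$ be the Poisson integral of a step function whose values are positive invertible elements of $\cN$. Let $b,\ell>0$ and $\rho=\tanh\ell$, and suppose that $M_r(DP)\ge b$ for $0\le r\le\rho$. Then
\[
 M_\rho(G_P)\ge\frac{2b^2}{\pi\,\tau(P(0))}\,(\ell-\log2).
\]
\end{lemma}

\begin{proof}
For $t>0$ put $\lambda_t(z)=\tau(\log(t+P(z)))$ and
\[
 e(t)=\lambda_t(0)-\int_\T\lambda_t(\rho\zeta)\,d\mu(\zeta).
\]
We estimate $\int_0^\infty e(t)\,dt$ from above and from below.

We have $P=P(0)+G_P+G_P^*$. The function $\widetilde P=-i(G_P-G_P^*)$ is self-adjoint and vanishes at $0$, and $P+i\widetilde P=P(0)+2G_P$ is holomorphic. The spectrum of $t+P+is\widetilde P$ lies in the open right half-plane for every real $s$, so its principal logarithm is defined. With $y=(t+P)^{-1/2}\widetilde P(t+P)^{-1/2}$, the trace property gives
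\[
 \frac d{ds}\re\tau\bigl(\log(t+P+is\widetilde P)\bigr)
 =\re\tau\bigl(iy(1+isy)^{-1}\bigr)=\tau\bigl(sy^2(1+s^2y^2)^{-1}\bigr).
\]
Integrating over $0\le s\le1$, we obtain
\[
 \re\tau\bigl(\log(t+P+i\widetilde P)\bigr)=\lambda_t+\tfrac12\tau\bigl(\log(1+y^2)\bigr).
\]
The left-hand side is harmonic in $z$, and $y(0)=0$. Hence
\[
 e(t)=\frac12\int_\T\tau\bigl(\log(1+y(\rho\zeta)^2)\bigr)\,d\mu(\zeta).
\]
The generalized singular numbers of $y$ are at most those of $\widetilde P/t$, so $\tau(\log(1+y^2))\le\tau(\log(1+\widetilde P^2/t^2))$; see \cite[Section~2]{FK86}. Since $\int_0^\infty\log(1+\alpha^2/t^2)\,dt=\pi|\alpha|$ for real $\alpha$, it follows that
\begin{equation}\label{eq:entropy-upper}
 \int_0^\infty e(t)\,dt\le\frac\pi2M_\rho(\widetilde P)\le\pi M_\rho(G_P).
\end{equation}

For the lower bound we use Green's formula
\begin{equation}\label{eq:green}
 e(t)=\int_0^\rho r\log\frac\rho r\int_\T(-\Delta\lambda_t)(r\zeta)\,d\mu(\zeta)\,dr .
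\end{equation}
Fix $z$ and put $\xi=\partial P(z)$, so that $\bar\partial P(z)=\xi^*$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $P(z)$ on $L^2(\cN,\tau)$. They are commuting, positive and invertible. With $\Sigma=(\mathsf L+\mathsf R)/2$, the arithmetic--geometric mean inequality gives
\[
 -\Delta\lambda_t(z)=4\bigl\langle(t+\mathsf L)^{-1}(t+\mathsf R)^{-1}\xi,\xi\bigr\rangle
 \ge4\bigl\langle(t+\Sigma)^{-2}\xi,\xi\bigr\rangle .
\]
For every contraction $w\in\cN$ we have
\[
 |\langle\xi,w\rangle|^2\le\langle\Sigma^{-1}\xi,\xi\rangle\langle\Sigma w,w\rangle
 \le\langle\Sigma^{-1}\xi,\xi\rangle\,\tau(P(z)).
\]
Taking the supremum over $w$, we conclude that
\[
 \int_0^\infty(-\Delta\lambda_t)(z)\,dt\ge4\langle\Sigma^{-1}\xi,\xi\rangle
 \ge\frac{4\|\partial P(z)\|_1^2}{\tau(P(z))}.
\]
The mean of $\tau(P)$ on $|z|=r$ is $\tau(P(0))$. By the Cauchy--Schwarz inequality, the mean of the last quotient on this circle is therefore at least $4b^2(1-r^2)^{-2}/\tau(P(0))$ when $r\le\rho$. Now \eqref{eq:green} and Tonelli's theorem give
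\[
 \int_0^\infty e(t)\,dt\ge\frac{b^2}{\tau(P(0))}\int_0^\rho\frac{4r\log(\rho/r)}{(1-r^2)^2}\,dr
 =\frac{b^2}{\tau(P(0))}\log\frac1{1-\rho^2}.
\]
The last logarithm equals $2\log\cosh\ell\ge2(\ell-\log2)$. Comparison with \eqref{eq:entropy-upper} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:predual}
The predual of every von Neumann algebra has property \textup{(Z)}.
\end{proposition}

\begin{proof}
We first treat a tracial space $L^1(\cN,\tau)$, with constants depending only on $c$. Put $\sigma=c^2/(8\pi)$ and $\eta=\sigma^2/9$, and let $V$ be $(c,\eta,\ell)$-flat. Since $\cN$ is finite, each $\xi\in L^1(\cN,\tau)$ can be written as $w|\xi|$ with $w$ unitary. After multiplying $V$ on the left by a unitary, we may thus assume that $\tau(V(0))=1$. The same decomposition gives
\[
 \bigl\|\xi-|\xi|\bigr\|_1\le\bigl\|(w-1)|\xi|^{1/2}\bigr\|_2\,\bigl\||\xi|^{1/2}\bigr\|_2
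 =\bigl(2\|\xi\|_1(\|\xi\|_1-\re\tau(\xi))\bigr)^{1/2}.
\]
We have $\int_\T(\|V\|_1-\re\tau(V))\,d\mu\le\eta$. Hence the mean distance from $V(\zeta)$, $\zeta\in\T$, to the positive cone is at most $(2(1+\eta)\eta)^{1/2}<\sigma$. The function $V$ is continuous on $\T$, and the positive invertible elements of $\cN$ are dense in that cone. So there is a function $P$ of the kind considered in Lemma~\ref{lem:entropy} with $M_1(V-P)\le\sigma$.

Let $\rho=\tanh\ell$. Then $\tau(P(0))\le1+\sigma\le2$, and \eqref{eq:means} gives $M_r(DP)\ge c-\sigma\ge c/2$ for $r\le\rho$. By Lemma~\ref{lem:entropy} and the second inequality in \eqref{eq:means},
\[
 h(V)\ge M_\rho(G_P)-M_\rho(G_{V-P})\ge2\sigma(\ell-\log2)-\sigma\ell=\sigma(\ell-2\log2).
\]
Thus $\ell\le2+h(V)/\sigma$.

Now let $V$ be a $(c,\eta,\ell)$-flat function with values in an arbitrary predual, where $2\eta$ is the value obtained above for $c/2$. Its range is separable. By the reduction theorem and Fej\'er's theorem, $V$ is a uniform limit on $\overline\D$ of harmonic polynomials $V_k$, each taking values in a tracial $L^1$-space. We may normalize them so that $\|V_k(0)\|=1$. By \eqref{eq:kernel}, $DV_k\to DV$ uniformly on $\D$. Therefore $V_k$ is $(c/2,2\eta,\ell)$-flat for large $k$, and $h(V_k)\to h(V)$. The tracial estimate passes to the limit.
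\end{proof}

For lattices we show that a single positive functional detects the oscillation of a flat function at all scales. The tool is the uniform monotonicity \eqref{eq:monotone}, whose relation to complex convexity is studied in \cite{L05}.

\begin{proposition}\label{prop:lattice}
Every Banach lattice satisfying \eqref{eq:monotone} has property \textup{(Z)}.
\end{proposition}

\begin{proof}
Given $c$, put $c'=c^q/(q2^q)$, and let $V$ be $(c,\eta,\ell)$-flat with $\eta\le c'$. Let $P$ be the Poisson integral of the restriction of $|V|$ to $\T$. Then $\|P(z)\|\le1+\eta$ and $|V(0)|\le P(0)$, and \eqref{eq:kernel} shows that $|DV(z)|\le P(z)$. Choose a positive functional $\phi$ of norm one with $\phi(|V(0)|)=1$. By \eqref{eq:monotone} and the concavity of $t^{1/q}$,
\[
 \phi\bigl(P(z)-|DV(z)|\bigr)\le\bigl((1+\eta)^q-\|DV(z)\|^q\bigr)^{1/q}
 \le1+\eta-\frac{\|DV(z)\|^q}{q2^{q-1}}.
\]
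The mean of $\phi(P)$ on each circle about $0$ is $\phi(P(0))\ge1$. Averaging and applying Jensen's inequality, we obtain
\begin{equation}\label{eq:phi}
 \int_\T\phi(|DV(r\zeta)|)\,d\mu(\zeta)\ge2c'-\eta\ge c'\qquad(0\le r\le\tanh\ell).
\end{equation}

By Kakutani's representation of AL-spaces, there is a linear contraction $\iota$ from the lattice into a space $L^1(\nu)$ with $\|\iota y\|_1=\phi(|y|)$ for all $y$. By \eqref{eq:phi}, $\iota V$ is $(c',\eta,\ell)$-flat, and clearly $h(\iota V)\le h(V)$. The constants in Proposition~\ref{prop:predual} do not depend on the algebra. It therefore applies to $\iota V$ once $\eta$ is small enough in terms of $c'$.
\end{proof}

\section{Power growth of uniformly Kreiss bounded operators}\label{sec:upper}

We now combine the last two sections. The argument for part (ii) below amounts to a qualitative Littlewood--Paley inequality for holomorphic functions. For moduli of power type, such inequalities are due to Xu \cite{X98} and to Blasco and Pavlovi\'c \cite{BP03}.

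\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Passing to the adjoint preserves $\kappa(T)$ and $\|T^n\|$, and renorming changes them by bounded factors. We may thus assume that $X$ is a subspace of $Y$ and, in the lattice case, that $Y$ satisfies \eqref{eq:monotone}. Let $T$, $x$ and $n$ be as in Section~\ref{sec:orbit}, and put $a=\|T^nx\|$ and $c=1/(40K^2)$. We may assume that $a\ge6K$.

(i) By Propositions~\ref{prop:predual} and~\ref{prop:lattice}, $X$ has property (Z). Take the constants $\eta$ and $C$ corresponding to $c$, and apply Proposition~\ref{prop:flat}. For every $j\le J$, including those with $\ell_j<1$, we get
\[
 \ell_j\le C\Bigl(1+\frac{4Kn}{a_j}\Bigr)\le\frac{9CK^2n}{a_j},
\]
because $a_j\le5K^2n$. Summing a geometric series gives
\[
 \frac14\log n\le\frac{9CK^2n}a\sum_{j\ge0}(1+\eta)^{-j}\le\frac{18CK^2n}{\eta a}.
\]
Hence $a\le72CK^2\eta^{-1}n/\log n$.

(ii) Fix $\varepsilon\in(0,1)$ and suppose that $a\ge\varepsilon n$. We show that $n$ is bounded in terms of $\varepsilon$, $K$ and $Y$. Put $f=F/(2Kn)$, so that $\|f\|\le1$ and $\|Df\|\le1$ on $\D$. Let $\psi_z(w)=(z+w)/(1+\bar zw)$, and define a random walk by
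\[
 z_0=0,\qquad z_{k+1}=\psi_{z_k}(\zeta_{k+1}/2),
\]
where the $\zeta_k$ are independent with law $\mu$. Then $d(0,z_k)\le k$. By the mean value property, $\E u(z_k)=u(0)$, so $\E\|u(z_k)\|\ge a$. For $k\le L$, Lemma~\ref{lem:gradient} yields
\[
 \E\|Df(z_k)\|\ge\frac{a-3K}{10K^3n}\ge2\beta,\qquad\text{where }\beta=\frac\varepsilon{40K^3}.
\]
Consequently $\|Df(z_k)\|\ge\beta$ with probability at least $\beta$.

Apply \eqref{eq:harris} to the holomorphic function $w\mapsto f(\psi_z(w/2))$, take norms and integrate in $\zeta$. This gives
\[
 \int_\T\bigl\|f(z)+\tfrac14\zeta Df(z)\bigr\|\,d\mu(\zeta)\le\int_\T\|f(\psi_z(w/2))\|\,d\mu(w).
\]
Together with \eqref{eq:PL}, it implies
\[
 \E\|f(z_{k+1})\|\ge\E\|f(z_k)\|+\beta\,\delta(\beta/4)\qquad(0\le k\le L).
\]
Since $\|f\|\le1$, we conclude that $\frac14\log n\le L\le1/(\beta\,\delta(\beta/4))$.

(iii) By uniform convexity, choose $\eta\in(0,1]$ such that $\|y_0\|=1$ and $\|y_0\pm y\|\le1+\eta$ imply $\|y\|<c/2$. Suppose that $V$ is $(c,\eta,\ell)$-flat, and put $y_\zeta=\frac12(\zeta\,\partial V(0)+\bar\zeta\,\bar\partial V(0))$. By \eqref{eq:harris}, $\|V(0)\pm y_\zeta\|\le1+\eta$, so $\|y_\zeta\|<c/2$. Then $DV(0)=2\int_\T\bar\zeta y_\zeta\,d\mu(\zeta)$ has norm less than $c$, contrary to flatness.

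Thus all the numbers $\ell_j$ in Proposition~\ref{prop:flat} are less than one, and $J+1\ge\frac14\log n$. From $(1+\eta)^Ja\le5K^2n$ we obtain $a\le10K^2n^{1-\varepsilon}$ with $\varepsilon=\frac14\log(1+\eta)$.
\end{proof}

\section{Triangular operators with extremal growth}\label{sec:examples}

All three examples are triangular operator matrices, a familiar source of counterexamples in operator ergodic theory; see \cite{TZ04}. The third has the Foguel--Hankel form studied by Peller \cite{P82}.

Let $U$ and $R$ be operators on $Y$ and $Z$, respectively, and let $B\colon Y\to Z$ be bounded with $BU=RB$. Define $T$ on $Z\oplus_1Y$ by $T(z,y)=(Rz+BUy,Uy)$. By induction,
\[
 T^k(z,y)=(R^kz+kBU^ky,\ U^ky).
\]
Therefore
\begin{equation}\label{eq:triangular}
 \kappa(T)\le\max\{\kappa(R),\kappa(U)+\beta\},\qquad\|T^n\|\ge n\|BU^n\|,
\end{equation}
where
\[
 \beta=\sup_{m\ge1}\sup_{\zeta\in\T}\frac1m\biggl\|\sum_{k<m}k\zeta^kBU^k\biggr\|.
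\]
To estimate $\beta$ we use the identity $\sum_{k<m}k\alpha_k=\sum_{j=1}^{m-1}\sum_{k=j}^{m-1}\alpha_k$. In particular, it gives
\begin{equation}\label{eq:abel}
 \biggl|\sum_{k<m}kw^k\biggr|\le\frac{2m}{|1-w|}\qquad(|w|\le1,\ w\ne1).
\end{equation}

\begin{proposition}\label{prop:matrices}
Let $N\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On each of $\ell^1_{2N}$ and $\ell^\infty_{2N}$ there is an operator $T$ with $\kappa(T)\le5$ and $\|T^N\|\ge N/(4(1+\log N))$.
\item On $\ell^\infty_{N+1}\oplus_1\ell^1_{N+1}$ there is an operator $T$ with $\kappa(T)\le2$ and $\|T^N\|\ge N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $r=1-1/N$ and $H=\sum_{j=1}^N1/j\le1+\log N$. Let $Y=\ell^1(\mathbb Z/N\mathbb Z)$, and let $Z$ be the $L^1$-space of the uniform probability measure on the $N$th roots of unity $\omega$. Then $Z\oplus_1Y$ is isometric to $\ell^1_{2N}$. Define
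\[
 Ue_j=re_{j+1},\qquad(Rg)(\omega)=r\omega g(\omega),\qquad(Be_j)(\omega)=\omega^j/H .
\]
The operators $U$ and $R$ are contractions, $BU=RB$, and $\|BU^N\|=r^N/H\ge1/(4H)$.

Fix $\zeta\in\T$, and list the points $\zeta\omega$ as $e^{is_1},\dots,e^{is_N}$ with $|s_1|\le\dots\le|s_N|\le\pi$. They are equally spaced, so $|s_j|\ge(j-1)\pi/N$. Since $r\ge1/2$,
\[
 |1-re^{is_j}|^2=(1-r)^2+4r\sin^2(s_j/2)\ge\frac{1+2(j-1)^2}{N^2}\ge\frac{j^2}{4N^2}.
\]
Testing on the unit vectors of $Y$ and using \eqref{eq:abel}, we get
\[
 \frac1m\biggl\|\sum_{k<m}k\zeta^kBU^k\biggr\|\le\frac1{HN}\sum_{j=1}^N\frac2{|1-re^{is_j}|}\le4 .
\]
So $\beta\le4$, and \eqref{eq:triangular} gives the operator on $\ell^1_{2N}$. Its adjoint is the required operator on $\ell^\infty_{2N}$.

(ii) Let $U$ and $R$ be the nilpotent forward shifts on $Y=\ell^1_{N+1}$ and $Z=\ell^\infty_{N+1}$, and let $B$ be the formal identity. The coordinates of $\sum_{k<m}k\zeta^kBU^ke_j$ have modulus at most $m$, so $\beta\le1$. Also $\|BU^N\|=1$, and \eqref{eq:triangular} applies.
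\end{proof}

For the third example we replace $\ell^1$ by a space of analytic functions built from the nonreflexive spaces of Pisier and Xu. Let $v_1$ be the space of sequences with $\|\alpha\|_{v_1}=|\alpha_1|+\sum_j|\alpha_{j+1}-\alpha_j|<\infty$. Given $q>2$, fix $2<p<q$ and $\theta=1-1/p$. The real interpolation space
\[
 W=(v_1,\ell^\infty)_{\theta,p}
\]
has type $2$ and cotype $q$ \cite{PX87}; see also \cite[Chapter~12]{P16}. In the rest of this section, $C$ denotes constants depending only on $p$. By the definition of the real method, the inclusions $v_1\subset W\subset\ell^\infty$ are continuous, and for $t\ge1$ every $\alpha\in W$ can be split as
\begin{equation}\label{eq:split}
 \alpha=\alpha^0+\alpha^1,\qquad\|\alpha^0\|_{v_1}+t\|\alpha^1\|_\infty\le Ct^\theta\|\alpha\|_W .
\end{equation}

For a function $f$ on $\T$, let $\|f\|_{BV}$ be the sum of its supremum norm and its total variation, and put
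\[
 \sigma_Nf=\bigl(f(e^{2\pi i/N}),f(e^{4\pi i/N}),\dots,f(1),0,0,\dots\bigr).
\]
Then $\|\sigma_Nf\|_{v_1}\le2\|f\|_{BV}$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for a polynomial $f$ in $z$ set
\[
 \|f\|_A=\lim_{N,\mathcal U}\|\sigma_Nf\|_W .
\]
This is a norm, with $\|f\|_\infty\le C\|f\|_A$. The completion $A$ of the polynomials is isometric to a subspace of an ultrapower of $W$, and so has type $2$ and cotype $q$.

\begin{lemma}\label{lem:A}
Multiplication by $z$ extends to a uniformly Kreiss bounded operator $S$ on $A$. Moreover, for all polynomials $f,g$, all $d\ge0$ and all $\zeta\in\T$,
\begin{equation}\label{eq:partial}
 \biggl|\sum_{k=0}^d\widehat{fg}(k)\zeta^k\biggr|\le C\|f\|_A\|g\|_A .
\end{equation}
\end{lemma}

\begin{proof}
Given $m\ge1$, partition $(-\pi,\pi]$ into the sets $E_0=\{m|s|\le1\}$ and $E_j=\{2^{j-1}<m|s|\le2^j\}$, $j\ge1$. Each is a union of at most two intervals.

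Let $\varphi(z)=m^{-1}\sum_{k<m}(\zeta z)^k$, and write $\zeta z=e^{is}$. Summing the geometric series and using \eqref{eq:abel}, we have
\[
 |\varphi|\le\min\Bigl\{1,\frac\pi{m|s|}\Bigr\},\qquad
 \Bigl|\frac{d\varphi}{ds}\Bigr|\le\min\Bigl\{m,\frac\pi{|s|}\Bigr\}.
\]
Thus $\varphi_j=\varphi\mathbf 1_{\{s\in E_j\}}$ satisfies $\|\varphi_j\|_\infty\le C2^{-j}$ and $\|\varphi_j\|_{BV}\le C$. Multiplication by $\sigma_N\varphi_j$ has norm at most $C$ on $v_1$ and at most $C2^{-j}$ on $\ell^\infty$. By interpolation, its norm on $W$ is at most $C2^{-j\theta}$. Summing over $j$ and passing to the limit in $N$, we get $\|\varphi f\|_A\le C\|f\|_A$. The case $m=2$ shows that $S$ is bounded, and the general case that $\kappa(S)\le C$.

To prove \eqref{eq:partial}, let $\|f\|_A=\|g\|_A=1$ and $t\ge1$. Choose $N$ such that $\|\sigma_Nf\|_W\le2$ and the step function with the values $\sigma_Nf$ is uniformly within $t^{\theta-1}$ of $f$. By \eqref{eq:split}, $f=f_0+f_1$ with
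\[
 \|f_0\|_{BV}\le Ct^\theta,\qquad\|f_1\|_\infty\le Ct^{\theta-1},
\]
and hence $\|f_0\|_\infty\le C$. Split $g=g_0+g_1$ in the same way. Then
\begin{equation}\label{eq:product}
 \|f_0g_0\|_{BV}\le Ct^\theta,\qquad\|fg-f_0g_0\|_\infty\le Ct^{\theta-1}.
\end{equation}
Since $fg$ has no negative frequencies, the sum in \eqref{eq:partial} equals
\[
 \frac1{2\pi}\int_{-\pi}^\pi(fg)(\zeta e^{-is})\,\frac{\sin((d+\frac12)s)}{\sin(s/2)}\,ds .
\]
Use the sets $E_j$ with $m=d+1$. The integral of the modulus of the Dirichlet kernel over $E_j$ is at most $C$. By the second mean value theorem, the integral of the kernel itself over any interval in $E_j$ has modulus at most $C2^{-j}$. Apply \eqref{eq:product} with $t=2^j$, integrating the term $f_0g_0$ by parts. The contribution of $E_j$ is then at most $C2^{-j(1-\theta)}$, which is summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
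(i) Take the direct sum over $N\ge2$ of the operators in Proposition~\ref{prop:matrices}(i), acting on $(\bigoplus_N\ell^1_{2N})_{\ell^1}=\ell^1$ or on $(\bigoplus_N\ell^\infty_{2N})_{c_0}=c_0$.

(ii) Repeat the proof of Proposition~\ref{prop:matrices}(ii) with the forward shifts on $Y=\ell^1$ and $Z=c_0$, and take $x=(0,e_1)$.

(iii) Let $Y=A$, $Z=A^*$, $U=S$ and $R=S^*$. For $n\ge1$ define $B_n\colon A\to A^*$ by $\langle B_nf,g\rangle=\widehat{fg}(n)$. This operator is bounded, and $B_nS=S^*B_n$. For polynomials $f$ and $g$,
\[
 \Bigl\langle\sum_{k<m}k\zeta^kB_nS^kf,\,g\Bigr\rangle=\sum_{j=1}^{m-1}\ \sum_{k=j}^{m-1}\zeta^k\,\widehat{fg}(n-k).
\]
Up to a unimodular factor, each inner sum is a difference of two partial sums of $fg$ at $\bar\zeta$. Hence $\beta\le C$ by \eqref{eq:partial}. Also $\langle B_nS^n1,1\rangle=1$. By \eqref{eq:triangular}, the resulting operators $T_n$ on $A^*\oplus_1A$ satisfy $\kappa(T_n)\le C$ and $\|T_n^n\|\ge n/\|1\|_A^2$.

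The operator $T=\bigoplus_nT_n$ on $X=\ell^2(A^*\oplus_1A)$ is therefore uniformly Kreiss bounded, and $\|T^n\|\asymp n$. Since $A$ has type $2$, its dual has cotype $2$. By Pisier's theorem \cite{P82b}, $A$ is $K$-convex, so its cotype $q$ implies that $A^*$ has type $q/(q-1)$. Thus $A^*\oplus_1A$ has type $q/(q-1)$ and cotype $q$, and so does $X$.
\end{proof}

\section{The trichotomy}\label{sec:trichotomy}

It remains to place the matrices of Proposition~\ref{prop:matrices} in a given space. We say that a space $E$ is \emph{$\lambda$-complemented} in $X$ if there are operators $i\colon E\to X$ and $Q\colon X\to E$ with $Qi=I_E$ and $\|i\|\|Q\|\le\lambda$. If $S$ is an operator on $E$ and $T=iSQ$, then $QT^ni=S^n$ and
\[
 \sum_{k<m}\zeta^kT^k=I-iQ+i\Bigl(\sum_{k<m}\zeta^kS^k\Bigr)Q .
\]
Hence
\begin{equation}\label{eq:transfer}
 \kappa(T)\le1+\lambda(1+\kappa(S)),\qquad\|T^n\|\ge\lambda^{-1}\|S^n\|.
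\end{equation}
The next lemma is a standard consequence of the Maurey--Pisier theorem. We include the proof to fix the constants.

\begin{lemma}\label{lem:complemented}
Let $X$ be a Banach space and $N\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ does not have finite cotype, then $\ell^\infty_N$ is $2$-complemented in $X$.
\item If $X^*$ does not have finite cotype, then $\ell^1_N$ is $4$-complemented in $X$.
\item If neither has finite cotype, then $\ell^\infty_N\oplus_1\ell^1_N$ is $14$-complemented in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $i\colon\ell^\infty_N\to X$ with $\|\alpha\|\le\|i\alpha\|\le2\|\alpha\|$. By the Hahn--Banach theorem, its inverse extends to a contraction $Q\colon X\to\ell^\infty_N$.

(ii) Such an embedding of $\ell^\infty_N$ into $X^*$ is the adjoint of an operator $Q_1\colon X\to\ell^1_N$ with $\|Q_1\|\le2$. Since $\|Q_1^*\alpha\|\ge\|\alpha\|$, there are $x_j\in X$ with $\|x_j\|\le2$ and $Q_1x_j=e_j$. Put $i_1e_j=x_j$.

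(iii) The subspace $\ker Q_1$ has finite codimension, so it does not have finite cotype. As in (i), choose $i_2\colon\ell^\infty_N\to\ker Q_1$ with $\|i_2\|\le2$ and a contraction $Q'\colon X\to\ell^\infty_N$ with $Q'i_2=I$. Put $Q_2=Q'(I-i_1Q_1)$. Then $\|Q_2\|\le5$, $Q_2i_2=I$, $Q_2i_1=0$ and $Q_1i_2=0$. The maps $i(\alpha,\alpha')=i_2\alpha+i_1\alpha'$ and $Q=(Q_2,Q_1)$ satisfy $Qi=I$, $\|i\|\le2$ and $\|Q\|\le7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
Let $K\ge50$. Proposition~\ref{prop:matrices}, Lemma~\ref{lem:complemented} and \eqref{eq:transfer} give two lower bounds, valid for any Banach space $X$. If $X$ or $X^*$ fails to have finite cotype, then
\begin{equation}\label{eq:lower}
 \gamma_X(K,n)\ge\frac n{16(1+\log n)}.
\end{equation}
If both fail to have finite cotype, then $\gamma_X(K,n)\ge n/14$. The second bound and \eqref{eq:trivial} prove (iii). The bound \eqref{eq:lower} and Theorem~\ref{thm:upper}(i) prove (ii).

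In case (i), both $X$ and $X^*$ are $q$-concave for some $1<q<\infty$. Thus the real part of $X$ is $q$-concave and $q/(q-1)$-convex, and it has an equivalent uniformly convex norm $\|\cdot\|_0$ \cite[Theorem~1.f.1]{LT79}. Then $(\int_\T\|\re(\zeta x)\|_0^2\,d\mu(\zeta))^{1/2}$ is an equivalent uniformly convex complex norm on $X$, and Theorem~\ref{thm:upper}(iii) applies.

Finally, the dual of a $C^*$-algebra is the predual of a von Neumann algebra. So Theorem~\ref{thm:upper}(i) gives $\gamma_X(K,n)=O(n/\log n)$ both for $C^*$-algebras and for preduals. An infinite-dimensional $C^*$-algebra contains a copy of $c_0$, and hence does not have finite cotype. Therefore \eqref{eq:lower} holds in both cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS16}
A. Aleman and L. Suciu, \emph{On ergodic operator means in Banach spaces}, Integral Equations Operator Theory \textbf{85} (2016), 259--287.

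\bibitem{A26}
L. Arnold, \emph{Polynomial gaps below linear growth for Kreiss bounded semigroups and operators}, preprint (2026), arXiv:2608.13397.

\bibitem{BBMP20}
T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, \emph{Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. \textbf{140} (2020), 187--206.

\bibitem{BP03}
O. Blasco and M. Pavlovi\'c, \emph{Complex convexity and vector-valued Littlewood--Paley inequalities}, Bull. London Math. Soc. \textbf{35} (2003), 749--758.

\bibitem{BM21}
A. Bonilla and V. M\"uller, \emph{Kreiss bounded and uniformly Kreiss bounded operators}, Rev. Mat. Complut. \textbf{34} (2021), 469--487.

\bibitem{CCEL20}
G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. \textbf{487} (2020), Paper No.~124035.

\bibitem{C20}
C. Cuny, \emph{Resolvent conditions and growth of powers of operators on $L^p$ spaces}, Pure Appl. Funct. Anal. \textbf{5} (2020), 1025--1038.

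\bibitem{DGT84}
W. J. Davis, D. J. H. Garling and N. Tomczak-Jaegermann, \emph{The complex convexity of quasi-normed linear spaces}, J. Funct. Anal. \textbf{55} (1984), 110--150.

\bibitem{D86}
S. J. Dilworth, \emph{Complex convexity and the geometry of Banach spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 495--506.

\bibitem{FK86}
T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GK70}
I. C. Gohberg and M. G. Kre\u\i n, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., Providence, RI, 1970.

\bibitem{HJX10}
U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2125--2165.

\bibitem{L05}
H. J. Lee, \emph{Monotonicity and complex convexity in Banach lattices}, J. Math. Anal. Appl. \textbf{307} (2005), 86--101.

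\bibitem{LL26}
Jian Li and Jie Li, \emph{Power growth of mean-L-stable operators on Banach spaces}, preprint (2026), arXiv:2608.09694.

\bibitem{LT79}
J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}, Springer, Berlin, 1979.

\bibitem{MS26}
W. Majdak and L. Suciu, \emph{The Kreiss resolvent condition and weighted Ces\`aro convergence on Hilbert spaces}, preprint (2026), arXiv:2612.23768.

\bibitem{MP76}
B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{MSZ05}
A. Montes-Rodr\'iguez, J. S\'anchez-\'Alvarez and J. Zem\'anek, \emph{Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator}, Proc. London Math. Soc. (3) \textbf{91} (2005), 761--788.

\bibitem{P82}
V. V. Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory \textbf{7} (1982), 341--372.

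\bibitem{P82b}
G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{P16}
G. Pisier, \emph{Martingales in Banach Spaces}, Cambridge University Press, Cambridge, 2016.

\bibitem{PX87}
G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, in: Geometrical Aspects of Functional Analysis (1985/86), Lecture Notes in Math. \textbf{1267}, Springer, Berlin, 1987, 185--209.

\bibitem{S78}
A. L. Shields, \emph{On M\"obius bounded operators}, Acta Sci. Math. (Szeged) \textbf{40} (1978), 371--374.

\bibitem{TZ04}
Y. Tomilov and J. Zem\'anek, \emph{A new way of constructing examples in operator ergodic theory}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 209--225.

\bibitem{X98}
Q. Xu, \emph{Littlewood--Paley theory for functions with values in uniformly convex spaces}, J. Reine Angew. Math. \textbf{504} (1998), 195--226.

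\bibitem{Z02}
A. Zygmund, \emph{Trigonometric Series}, 3rd ed., Cambridge University Press, Cambridge, 2002.

\end{thebibliography}
\end{document}
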